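# A short proof that the general linear 2-groupoid classifies 2-term representations up to homotopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Hoyo and Stefani proved that the representations up to homotopy of a Lie groupoid on a 2-term graded vector bundle $V$ are classified by smooth pseudo-functors into a Lie 2-groupoid $GL(V)$. We give a short, self-contained proof that includes the smoothness of $GL(V)$. Locally, every quasi-isomorphism becomes invertible after subtracting the boundary of a fixed homotopy. This change of variable solves the equations defining arrows and horn fillers in closed form. The classification then follows by comparing axioms, with no nerve theorem.

## 1. Introduction

Let $G\rightrightarrows M$ be a Lie groupoid and $V=V_1\oplus V_0\to M$ a graded vector bundle. As in [HS], bundles are real and of constant finite rank. The general linear 2-groupoid $GL(V)$ consists of differentials on the fibres of $V$, quasi-isomorphisms and chain homotopies. Let $\pi_G$ and $\pi_V$ be the projections of $G$ and $GL(V)$ to the pair groupoid of $M$.

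**Theorem** (del Hoyo–Stefani [HS, Theorems 5.5 and 7.7]).

**(A)** *$GL(V)$ is a Lie 2-groupoid.*

**(B)** *The category of representations up to homotopy of $G$ on $V$ and quasi-isomorphisms is equivalent to the category of smooth pseudo-functors $\phi:G\dashrightarrow GL(V)$ with $\pi_V\phi=\pi_G$ and smooth lax equivalences.*

Part (B) is the main theorem of [HS]. Its statement depends on the smooth structure in (A), so we prove both.

**Previous work.** Representations up to homotopy are due to Arias Abad and Crainic [AC]. The 2-term case was described in components in [GM, HO]. Wolbert [W] identified it with weak representations on linear groupoid bundles. Cattafi and Garmendia [CG] used the strict part of $GL(V)$, whose arrows are invertible, for frame bundles of VB-groupoids. Obster [O] relates these models and that of [HS] to fat extensions.

The only proof of the full theorem known to me is that of [HS]. It has four ingredients.

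1. The arrows of $GL(V)$ are cut out by a quadratic map, which is shown to have maximal rank by lifting curves. A second curve-lifting argument, with a smooth splitting of the mapping cone, treats the horn maps (Lemma 5.2, Proposition 5.4, Theorem 5.5).
2. The nerve of a Lie 2-category with invertible 2-cells is a simplicial manifold, by induction over a filtration of the simplex (Proposition 6.2, Theorem 6.3).
3. The nerve of 2-categories is fully faithful, a theorem of [BFB].
4. The component description of representations is quoted from [GM, HO].

**What is new.** The statement and the correspondence are those of [HS]; the contribution is a simpler proof. We replace ingredient 1 by the substitution $u=a-dR$ of Section 3. It turns the space of arrows into a graph, and the source, target and horn maps into projections. We remove ingredients 2 and 3 altogether. Ingredient 4 is standard, and we prove it in the appendix, so no result of the cited papers is assumed.

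The linear algebra lemma behind the substitution is folklore. A version of it underlies the surjectivity of the fat groupoid onto $G$ (see [GM, O]). Its use to give coordinates on $GL(V)$ appears to be new.

## 2. Definitions

Throughout, $x\xrightarrow{g}y\xrightarrow{h}z\xrightarrow{k}w$ are arrows of $G$.

### The 2-category $GL(V)$

Given differentials $\partial$ on $V^x$ and $\partial'$ on $V^y$, and a linear map $R:V_0^x\to V_1^y$, put
$$dR=\partial'R+R\partial .$$
This is a chain map that induces zero on homology. For chain maps $a,b$ we have $d(bRa)=b(dR)a$.

We use two vector bundles $E$ and $P$ over $M\times M$. The fibre of $E$ at $(y,x)$ consists of the triples $(\partial',a,\partial)$, where $\partial,\partial'$ are as above and $a:V^x\to V^y$ is any linear map of degree $0$. The fibre of $P$ is $\operatorname{Hom}(V_0^x,V_1^y)$.

- The objects of $GL(V)$ form the total space $L_0=\operatorname{Hom}(V_1,V_0)$.
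- The arrows form the subset $L_1\subset E$ where $a$ is a chain map and a quasi-isomorphism. We write $a$ for the whole triple.
- The 2-cells form $L_2=L_1\times_{M\times M}P$. The pair $(a,R)$ is a 2-cell $a\Rightarrow a-dR$, and we call $R$ its *label*.

Arrows compose as maps. Vertical composition $\bullet$ adds labels. Horizontal composition is
$$(b,S)\circ(a,R)=\bigl(ba,\;bR+S(a-dR)\bigr).$$
In particular, composing a 2-cell with an arrow composes its label with that arrow. These are the usual operations on 2-term complexes.

### Lie 2-groupoids

By the definition in [HS, §4], statement (A) means the following.

- **(L1)** The $L_i$ are manifolds, and the source and target maps $L_i\to L_{i-1}$ are surjective submersions.
- **(L2)** Units and compositions are smooth, and 2-cells are smoothly invertible.
- **(L3)** Every arrow is invertible up to 2-cells.
- **(L4)** Let $N_2$ be the manifold of triangles $(a,b,c\Rightarrow ba)$, the fibre product of the target map $L_2\to L_1$ with the composition of arrows. The *horn maps* send a triangle to the pair $(a,c)$ with common source and to the pair $(b,c)$ with common target. Both are surjective submersions.

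### Pseudo-functors

A *smooth pseudo-functor* $\phi:G\dashrightarrow GL(V)$ consists of smooth families of objects $\phi(x)$, arrows $\phi(g):\phi(x)\to\phi(y)$ and 2-cells $\phi(h,g)$, such that:

- **(P0)** $\phi(h,g):\phi(hg)\Rightarrow\phi(h)\phi(g)$.
- **(P1)** $\phi(1_x)$, $\phi(1_y,g)$ and $\phi(g,1_x)$ are identities.
- **(P2)** $(\phi(k,h)\circ\phi(g))\bullet\phi(kh,g)=(\phi(k)\circ\phi(h,g))\bullet\phi(k,hg)$.

In [HS] the 2-cells are required to be smooth as a map into $N_2$. This is the same condition, because $N_2$ is a fibre product.

A *smooth lax transformation* $H:\phi\Rightarrow\phi'$ consists of smooth families of arrows $H_x:\phi(x)\to\phi'(x)$ and 2-cells $H_g$, such that:

- **(T0)** $H_g:H_y\phi(g)\Rightarrow\phi'(g)H_x$.
- **(T1)** $H_{1_x}$ is an identity.
- **(T2)** $(\phi'(h,g)\circ H_x)\bullet H_{hg}=(\phi'(h)\circ H_g)\bullet(H_h\circ\phi(g))\bullet(H_z\circ\phi(h,g))$.

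The naturality axioms of [HS, §2] are vacuous here, since $G$ has only identity 2-cells. Transformations compose by
$$(H'H)_x=H'_xH_x,\qquad (H'H)_g=(H'_g\circ H_x)\bullet(H'_y\circ H_g).$$
We call $H$ a *lax equivalence* if each $H_x$ is invertible up to 2-cells and each $H_g$ is invertible.

### Representations up to homotopy

A *representation up to homotopy* on $V$ consists of smooth families of differentials $\partial^x$, chain maps $\rho^g:V^x\to V^y$ and linear maps $\gamma^{h,g}:V_0^x\to V_1^z$, such that:

- **(R0)** $\rho^{hg}-\rho^h\rho^g=d\gamma^{h,g}$.
- **(R1)** $\rho^{1_x}=\mathrm{id}$ and $\gamma^{1_y,g}=\gamma^{g,1_x}=0$.
- **(R2)** $\gamma^{k,h}\rho^g+\gamma^{kh,g}=\rho^k\gamma^{h,g}+\gamma^{k,hg}$.

A *morphism* $(\partial,\rho,\gamma)\to(\partial',\rho',\gamma')$ consists of smooth families of chain maps $\theta^x:(V^x,\partial^x)\to(V^x,\partial'^x)$ and linear maps $\mu^g:V_0^x\to V_1^y$, such that:

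- **(M0)** $\theta^y\rho^g-\rho'^g\theta^x=d\mu^g$.
- **(M1)** $\mu^{1_x}=0$.
- **(M2)** $\gamma'^{h,g}\theta^x+\mu^{hg}=\rho'^h\mu^g+\mu^h\rho^g+\theta^z\gamma^{h,g}$.

Condition (M1) is redundant, since it is (M2) for $h=g=1_x$. The composite of $(\theta,\mu)$ followed by $(\theta',\mu')$ has components $\theta'^x\theta^x$ and $\mu'^g\theta^x+\theta'^y\mu^g$. A morphism is a *quasi-isomorphism* if every $\theta^x$ is one.

The appendix derives these formulas from the definition by differentials on cochains.

## 3. Proof of (A)

**Lemma.** *If $a:(V^x,\partial)\to(V^y,\partial')$ is a quasi-isomorphism, then $a-dR$ is invertible for some $R:V_0^x\to V_1^y$.*

*Proof.* The map $a_1$ is injective on $\ker\partial$, and $\dim V_1^x=\dim V_1^y$. So some isomorphism $u_1:V_1^x\to V_1^y$ agrees with $a_1$ on $\ker\partial$. Then $a_1-u_1=R\partial$ for some $R$.

Now $u=a-dR$ is a quasi-isomorphism with degree-one component $u_1$. The image of $u_0$ contains $u_0\partial V_1^x=\partial'u_1V_1^x=\operatorname{im}\partial'$, and it maps onto $\operatorname{coker}\partial'$. Hence $u_0$ is surjective. It is invertible because $\dim V_0^x=\dim V_0^y$. ∎

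**The change of variable.** Fix a smooth section $R$ of $P$. The substitution
$$u=a-dR,$$
with $\partial$ and $\partial'$ unchanged, is a diffeomorphism of $E$ with inverse $a=u+dR$. Let $E_R\subset E$ be the open set where $u$ is invertible. Every element of $P$ lies on a smooth section, so by the Lemma the sets $E_R$ cover $L_1$.

A point of $E_R$ lies in $L_1$ exactly when $u$ is a chain map, that is, when
$$\partial'=u\,\partial\,u^{-1}.\tag{$*$}$$

**(L1).** Let $I\to M\times M$ be the fibre bundle of graded isomorphisms between fibres of $V$. The coordinates $(\partial',u,\partial)$ identify $E_R$ with $L_0\times_MI\times_ML_0$, and $(*)$ is the equation of a smooth graph. So $L_1$ is an embedded submanifold of $E$.

We can solve $(*)$ for either differential, so both $(u,\partial)$ and $(\partial',u)$ are coordinates on $L_1\cap E_R$. In the first, the source map is the projection $I\times_ML_0\to L_0$. In the second, the target map is the projection $L_0\times_MI\to L_0$. Both are surjective submersions.

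The source map $L_2\to L_1$ is a vector bundle projection. Inversion of 2-cells, $(a,S)\mapsto(a-dS,-S)$, is a smooth involution that exchanges source and target. So the target map is also a surjective submersion.

**(L2).** In local trivializations of $V$, the units, compositions and inversion are given by polynomial formulas. They are smooth because $L_1$ is embedded.

**(L3).** For $a\in L_1\cap E_R$ we have $u^{-1}a-\mathrm{id}=d(u^{-1}R)$ and $au^{-1}-\mathrm{id}=d(Ru^{-1})$.

**(L4).** A triangle has coordinates $(a,b,S)$, where $a,b$ are composable arrows and $S$ is an arbitrary label. Its third side is $c=ba+dS$.

Consider the open set of pairs $(a,c)$ with $a\in E_R$, and write $a=u+dR$. Putting $Q=S+bR$ gives $c=bu+dQ$. Hence $(a,b,S)\mapsto(a,c,Q)$ has the smooth inverse
$$b=(c-dQ)\,u^{-1},\qquad S=Q-bR,$$
defined for every such pair and every $Q$. Over this open set the first horn map is therefore the vector bundle projection $(a,c,Q)\mapsto(a,c)$. These open sets cover all pairs, so it is a surjective submersion.

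For the second horn map, take $b\in E_R$, write $b=u+dR$ and put $Q=S+Ra$. Then $c=ua+dQ$, and $(a,b,S)\mapsto(b,c,Q)$ has the smooth inverse
$$a=u^{-1}(c-dQ),\qquad S=Q-Ra .$$
The same conclusion follows. ∎

## 4. Proof of (B)

We use two observations.

- A 2-cell $a\Rightarrow a'$ is the same as a label $R$ with $a-a'=dR$. So two parallel 2-cells are equal exactly when their labels are equal.
- Since $L_1\subset E$ is embedded, a family of objects, arrows or 2-cells is smooth exactly when its constituent linear maps are smooth.

**Objects.** The condition $\pi_V\phi=\pi_G$ says that $\phi(x)$ is a differential on $V^x$. Given such a $\phi$, set
$$\partial^x=\phi(x),\qquad \rho^g=\phi(g),\qquad \gamma^{h,g}=\text{the label of }\phi(h,g).$$
Then (P0) is (R0), and (P1) is (R1). The two sides of (P2) are parallel 2-cells with labels
$$\gamma^{k,h}\rho^g+\gamma^{kh,g}\qquad\text{and}\qquad\rho^k\gamma^{h,g}+\gamma^{k,hg},$$
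so (P2) is (R2).

Conversely, the same formulas turn a representation into a smooth pseudo-functor, provided each $\rho^g$ lies in $L_1$. It does, because (R0) and (R1) give
$$\mathrm{id}-\rho^{g^{-1}}\rho^g=d\gamma^{g^{-1},g},\qquad \mathrm{id}-\rho^g\rho^{g^{-1}}=d\gamma^{g,g^{-1}}.$$
We therefore have a bijection on objects.

**Morphisms.** By (L2) and (L3), every lax transformation into $GL(V)$ is a lax equivalence. Match $H$ with $(\theta,\mu)$ by
$$\theta^x=H_x,\qquad \mu^g=\text{the label of }H_g .$$
The requirement $H_x\in L_1$ says that $\theta^x$ is a quasi-isomorphism. Next, (T0) is (M0), and (T1) is (M1). The two sides of (T2) are parallel 2-cells with labels
$$\gamma'^{h,g}\theta^x+\mu^{hg}\qquad\text{and}\qquad\rho'^h\mu^g+\mu^h\rho^g+\theta^z\gamma^{h,g},$$
so (T2) is (M2). Thus smooth lax equivalences correspond bijectively to quasi-isomorphisms.

**Composition.** We have $(H'H)_x=\theta'^x\theta^x$, and the label of $(H'H)_g$ is $\mu'^g\theta^x+\theta'^y\mu^g$. This is the composition law for morphisms of representations. Identity transformations correspond to $(\mathrm{id},0)$.

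The two categories are therefore isomorphic, and in particular equivalent. ∎

## Appendix. Representations as differentials on cochains

This appendix recovers the standard component description [AC, GM, HO], which [HS] quotes. We use the sign conventions of [GM].

Let $C^p(G)$ be the smooth functions on strings $(g_1,\dots,g_p)$ with $s(g_i)=t(g_{i+1})$. The differential is $\delta=\sum_{i=0}^{p+1}(-1)^id_i^*$. Here $d_0$ and $d_{p+1}$ drop the first and last arrow, and the other $d_i$ multiply $g_ig_{i+1}$.

For a vector bundle $W\to M$, let $C^p(G;W)$ consist of the smooth families $\omega(g_1,\dots,g_p)\in W^{t(g_1)}$. All products below are given by concatenating arguments, without signs. This makes $C(G;W)$ a right $C(G)$-module. A cochain is *normalized* if it vanishes whenever an argument is a unit.

Give $C^p(G;V_i)$ degree $p-i$. In the cochain definition, a representation up to homotopy is a degree-one operator $D$ on $C(G;V)$ that preserves normalized cochains and satisfies
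$$D^2=0,\qquad D(\omega f)=(D\omega)f+(-1)^{|\omega|}\omega\,\delta f .$$
A morphism is a $C(G)$-linear map $\Theta$ of degree zero with $D'\Theta=\Theta D$.

**Linear operators are kernels.** A *$q$-kernel* is a smooth family of linear maps $F(g_1,\dots,g_q):W^{s(g_q)}\to W'^{t(g_1)}$. It acts $C(G)$-linearly by $\omega\mapsto F\omega$, and is determined by its action on sections.

Choose finitely many sections $v_j$ of $W$ and $\xi_j$ of $W^*$ with $\sum_jv_j\xi_j=\mathrm{id}$. Then
$$\omega=\sum_jv_j\,(\xi_j\omega).\tag{1}$$
So any $C(G)$-linear map $A$ that raises $p$ by $q$ is given by the kernel $\sum_j(Av_j)\xi_j$, and is zero if $q<0$.

**Matrix form.** Put $\Delta=\sum_{i=1}^{p+1}(-1)^id_i^*$ on $C^p(G;W)$. For a $q$-kernel put $\dot F=\sum_{i=1}^{q}(-1)^id_i^*F$. The simplicial identities give $\Delta^2=0$. Splitting the alternating sum between the two factors gives
$$\Delta(\omega f)=(\Delta\omega)f+(-1)^p\omega\,\delta f,\qquad \Delta(F\omega)=\dot F\omega+(-1)^qF\Delta\omega .$$

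By the first identity, the Leibniz rule for $D$ says that $D-\operatorname{diag}(\Delta,-\Delta)$ is $C(G)$-linear on $C(G;V_0)\oplus C(G;V_1)$. Counting degrees, there are unique kernels with
$$D=\begin{pmatrix}\Delta+\rho_0&\partial\\ \gamma&-\Delta-\rho_1\end{pmatrix},\qquad \Theta=\begin{pmatrix}\theta_0&0\\ \mu&\theta_1\end{pmatrix}.$$
By the second identity,
$$D^2=\begin{pmatrix}\dot\rho_0+\rho_0\rho_0+\partial\gamma&\rho_0\partial-\partial\rho_1\\ \gamma\rho_0-\rho_1\gamma-\dot\gamma&\dot\rho_1+\rho_1\rho_1+\gamma\partial\end{pmatrix},$$
$$D'\Theta-\Theta D=\begin{pmatrix}\rho'_0\theta_0-\theta_0\rho_0+\partial'\mu&\partial'\theta_1-\theta_0\partial\\ \gamma'\theta_0-\dot\mu-\rho'_1\mu-\mu\rho_0-\theta_1\gamma&\theta_1\rho_1-\rho'_1\theta_1-\mu\partial\end{pmatrix}.$$
Here $\dot\rho^{h,g}=-\rho^{hg}$, $\dot\mu^{h,g}=-\mu^{hg}$ and $\dot\gamma^{k,h,g}=\gamma^{k,hg}-\gamma^{kh,g}$.

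Set both matrices to zero. The upper right entries say that $\rho$ and $\theta$ are chain maps. The diagonal entries give (R0) and (M0), and the lower left entries give (R2) and (M2). The product $\Theta'\Theta$ gives the composition law.

Finally, $\delta$ and products preserve normalized cochains. So by (1) and the Leibniz rule, $D$ preserves them exactly when $Dv$ is normalized for every section $v$. Since $((\Delta+\rho)v)(g)=\rho^gv(x)-v(y)$, this is (R1). ∎

**Remark on conventions.** Proposition 7.4 of [HS] prints (M0) with the opposite sign. Our sign is the one given both by the computation above and by the conventions of [HS] for 2-cells.

That proposition also leaves the normalization of $\gamma$ unstated. Part (B) still holds, as an equivalence, if only $\rho^{1_x}=\mathrm{id}$ is required. Indeed, (R0) and (R2) then give
$$d\gamma^{g,1}=0,\qquad \gamma^{g,1}=\rho^g\gamma^{1,1},\qquad \gamma^{1,g}=\gamma^{1,1}\rho^g.$$
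Conjugate $D$ by the invertible $\Theta$ with $\theta=\mathrm{id}$ and $\mu^g=-\gamma^{g,1}$. Then (M0) gives $\rho'=\rho$, and (M2) gives
$$\gamma'^{g,1}=\gamma^{g,1}+\rho^g\mu^1=0,\qquad \gamma'^{1,g}=\gamma^{1,g}+\mu^1\rho^g=0.$$
So every such representation is isomorphic to one that satisfies (R1).
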